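# Boundary determination of the Lamé coefficients without asymptotic expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Liu proved that the elastic Dirichlet-to-Neumann map of a compact Riemannian manifold determines all derivatives of the Lamé coefficients at the boundary, and hence determines analytic coefficients everywhere. We give a short proof that uses only elliptic regularity and integration by parts. The same two explicit test fields recover the derivatives of every order, with no correction terms. An independent last section derives Tan and Liu's formula for the full symbol and corrects one sign in it.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$ with smooth boundary $\partial M\subset M$. Let $\lambda,\mu\in C^\infty(M)$ be real, with

$$\mu>0,\qquad \lambda+2\mu>0. \tag{1}$$

This is weaker than the hypothesis $\mu>0$, $\lambda+\mu\ge0$ of [TL]. Fields are complex valued, a dot denotes the complex bilinear extension of $g$, and $\|\cdot\|_m$ is the norm of $H^m(M)$. With $\varepsilon(u)$ the symmetric part of $\nabla u$, put

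$$\sigma(u)=\lambda(\operatorname{div}u)g+2\mu\,\varepsilon(u),\qquad Lu=\operatorname{div}\sigma(u),$$

$$\mathcal E(u,v)=\int_M\big(\lambda\operatorname{div}u\operatorname{div}v+2\mu\,\varepsilon(u)\cdot\varepsilon(v)\big).$$

The principal part of $L$ is $\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$, which is strongly elliptic by (1).

As in [TL], we take the Dirichlet problem for $L$ to be uniquely solvable; Section 4 removes this assumption from the uniqueness results. The Dirichlet-to-Neumann map $\Lambda:u|_{\partial M}\mapsto\sigma(u)\nu$, with $\nu$ the outward normal, is then given by

$$\langle\Lambda(u|_{\partial M}),v|_{\partial M}\rangle=\mathcal E(u,v)\qquad(u,v\in H^1,\ Lu=0). \tag{2}$$

Subscripts $1,2$ refer to two pairs of coefficients satisfying (1) on the same $(M,g)$.

**Theorem 1** ([TL, Theorem 1.2]). *If $\Lambda_1=\Lambda_2$, then $\lambda_1-\lambda_2$ and $\mu_1-\mu_2$ vanish on $\partial M$ together with their derivatives of all orders.*

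**Corollary 2** ([TL, Theorem 1.3]). *Suppose also that $M$ is connected, and that $M$ and the coefficients are real analytic in the interior and up to a nonempty open set $\Gamma\subset\partial M$. Then $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$ on $M$.*

Connectedness is implicit in [TL]. The remaining theorem of that paper, the symbol formula, is Theorem 5 below.

### Previous proofs

For Euclidean domains, boundary determination is due to Akamatsu, Nakamura and Steinberg [ANS] for $n=2$, and to Nakamura and Uhlmann [NU] for $n\geq2$. The proofs I know are of two kinds.

*Symbol proofs* extract the $k$-th normal derivatives from the term of degree $1-k$ in the symbol of $\Lambda$. This is the method of [NU] and, on manifolds, of [TL], which builds on Liu [L]. The recent three-dimensional proof of Diao and Durdiev [DD, Appendix D] uses the Dirichlet–Poisson calculus, Borel summation and explicit recovery matrices.

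*Boundary-layer proofs* insert approximate solutions into an integral identity. Lin and Nakamura [LN], following [NT, KY], construct these solutions by solving a hierarchy of ordinary differential systems with the Stroh formalism. The length of the hierarchy grows with $k$. Diao, Dong, Durdiev and Zhou [DDDZ, §2] use boundary layers and polarization matrices to recover a density as well. Both papers work in $\mathbb R^3$ and allow finite regularity, which we do not pursue.

Global uniqueness for smooth, strongly convex coefficients on domains in $\mathbb R^3$ was recently obtained in [O, DD]. These results do not cover manifolds, and [DD] uses boundary determination as an input.

### What is new

The contribution is the proof of Theorem 1. It needs no pseudodifferential operators, no higher-order approximate solutions, no recovery matrix, and no separate argument for the boundary values.

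It rests on one observation. If the coefficients differ by $O(\operatorname{dist}(\cdot,\partial M)^k)$, then the *difference* of two solutions with the same Dirichlet data gains $k$ derivatives over the energy norm. The error made by a leading-order test field oscillates along the boundary. When it is paired with that difference, it therefore gains $k$ extra powers of the wavelength. This is the accuracy that correction terms would otherwise have to supply. I have not seen this argument in the literature.

The other ingredients are classical. Oscillating data and induction on the order go back to Kohn and Vogelius [KV], and the integral identity is a variant of Alessandrini's [A]. Leading-order test fields recover boundary values in [B, T]. Our profile is the usual half-space solution [T, LN]. Isolating $\mu$ with divergence-free fields is familiar from the linearized problem [I].

The proof of Theorem 1 quotes only the standard regularity theorem for a uniquely solvable, strongly elliptic Dirichlet problem [M, Chapter 4]:

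> **(R)** Let $m\ge0$ be an integer. If $w\in H^1_0$ and $Lw\in H^{m-1}$, then $w\in H^{m+1}$ and $\|w\|_{m+1}\lesssim\|Lw\|_{m-1}$.

Implied constants never depend on the small parameter $h$ used below.

## 2. Two lemmas

Fix a smooth function $t$ on $M$ that is positive in the interior and equals the distance to $\partial M$ near $\partial M$. The first lemma is a standard form of interior regularity.

**Lemma 3.** *If $u\in H^1$ and $Lu=0$, then $\|t^k\nabla u\|_k\lesssim\|u\|_1$ for every $k\ge0$.*

*Proof.* The commutators $L'=[L,t]$ and $L''=[L',t]$ have orders $1$ and $0$. Put $y_j=t^ju$, which lies in $H^1_0$ for $j\ge1$. Moving the factors $t$ to the right in $t^jLu=0$ gives

$$Ly_j=jL'y_{j-1}-\tbinom j2L''y_{j-2},$$

where terms with a negative index are absent. By (R) and induction on $j$, we get $\|y_j\|_{j+1}\lesssim\|u\|_1$. Finally, $t^k\nabla u=\nabla y_k-k\,\nabla t\otimes y_{k-1}$. ∎

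Around any boundary point, take a chart $U$ of boundary normal coordinates $(x_1,\dots,x_{n-1},t)$ with $|\nabla x_1|=1$ on $\partial M$. For $x_1$ one can use the signed distance in $\partial M$ to a hypersurface, or arc length if $n=2$. For $0<h\le1$ put

$$\psi=e^{(ix_1-t)/h},\qquad s=t/h,\qquad N=\nabla t,\qquad \zeta=i\nabla x_1-N.$$

Then $h\nabla\psi=\psi\zeta$, $h\nabla s=N$ and $\zeta\cdot N=-1$. On $\partial M$ we have $\zeta\cdot\zeta=0$ and $\zeta\cdot\bar\zeta=2$.

A *layer* is a finite sum of terms $h^as^b\psi F$, where $a,b\ge0$ are integers and $F$ is a smooth tensor field, independent of $h$, with compact support in $U$. The support may meet $\partial M$. If $\ell$ is a layer, so are $h\nabla\ell$ and $t\ell/h$. Moreover, for all integers $k,m\ge0$,

$$\|t^k\ell\|_0\lesssim h^{k+1/2},\qquad \Big|\int_M w\cdot\bar\ell\,\Big|\lesssim h^{m+1/2}\|w\|_m. \tag{3}$$

The first bound follows from $|\psi|=e^{-s}$. For the second, write $\psi=(-ih\partial_{x_1})^m\psi$, integrate by parts $m$ times in $x_1$, and apply Cauchy–Schwarz. There are no boundary terms, because $\partial_{x_1}$ is tangential.

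Write $\equiv$ for equality up to $h$ times a layer. This relation is preserved by $h\nabla$. A layer multiplied by a smooth function that vanishes on $\partial M$, such as $\zeta\cdot\zeta$, is $\equiv0$. Set

$$\kappa=\frac{\lambda+\mu}{\lambda+3\mu},$$

and note that $|\kappa|<1$ by (1).

**Lemma 4.** *For a smooth vector field $f$ with compact support in $U$, let*

$$v=h\psi\,\big(f+\kappa s(\zeta\cdot f)\zeta\big). \tag{4}$$

*Then $v$, $\nabla v$ and $Lv$ are layers, and*

$$\nabla v\equiv\psi\big(\zeta\otimes f+\kappa(\zeta\cdot f)(s\zeta+N)\otimes\zeta\big),\qquad \operatorname{div}v\equiv(1-\kappa)(\zeta\cdot f)\psi. \tag{5}$$

*Proof.* The first formula in (5) is the product rule, and the second is its trace. Differentiating once more gives

$$h\Delta v\equiv-2\kappa(\zeta\cdot f)\psi\zeta,\qquad h\nabla\operatorname{div}v\equiv(1-\kappa)(\zeta\cdot f)\psi\zeta.$$

The lower-order terms of $hLv$ are $\equiv0$, since $v$ and $\nabla v$ are layers. As $(\lambda+\mu)(1-\kappa)=2\mu\kappa$, we obtain $hLv\equiv0$. So $Lv$ is a layer. ∎

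## 3. Proof of Theorem 1 and Corollary 2

We prove by induction on $k\ge0$ that

$$\lambda_1-\lambda_2=t^k\tilde\lambda,\qquad \mu_1-\mu_2=t^k\tilde\mu\qquad\text{for some }\tilde\lambda,\tilde\mu\in C^\infty(M).$$

For $k=0$ there is nothing to prove. To pass from $k$ to $k+1$, it suffices to show that $\tilde\lambda=\tilde\mu=0$ on $U\cap\partial M$ for each chart $U$ as above.

Fix $f$, and let $v_1,v_2$ be the fields (4) for the two pairs of coefficients. Let $u_1,u_2$ solve $L_ju_j=0$, both with the boundary values of $v_1$. By (R) and (3),

$$\|u_1-v_1\|_1\lesssim\|L_1v_1\|_{-1}\lesssim h^{3/2},\qquad \|u_1\|_1\lesssim h^{1/2}. \tag{6}$$

**Step 1: the difference gains $k$ derivatives.** The field $w=u_2-u_1$ lies in $H^1_0$ and satisfies

$$L_2w=(L_1-L_2)u_1=\operatorname{div}\Big(t^k\big(\tilde\lambda(\operatorname{div}u_1)g+2\tilde\mu\,\varepsilon(u_1)\big)\Big).$$

By (R), Lemma 3 and (6),

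$$\|w\|_{k+1}\lesssim\|t^k\nabla u_1\|_k\lesssim h^{1/2}. \tag{7}$$

**Step 2: the integral identity.** Since $\Lambda_1=\Lambda_2$, formula (2) gives $\mathcal E_1(u_1,\bar v_2)=\mathcal E_2(u_2,\bar v_2)$. Hence

$$(\mathcal E_1-\mathcal E_2)(u_1,\bar v_2)=\mathcal E_2(w,\bar v_2)=-\int_M w\cdot\overline{L_2v_2}=O(h^{k+2}),$$

by (7) and by (3) with $m=k+1$. Replacing $u_1$ by $v_1$ on the left makes an error $\lesssim\|u_1-v_1\|_1\|t^k\nabla v_2\|_0\lesssim h^{k+2}$. Therefore

$$\int_M t^k\big(\tilde\lambda\operatorname{div}v_1\operatorname{div}\bar v_2+2\tilde\mu\,\varepsilon(v_1)\cdot\varepsilon(\bar v_2)\big)=O(h^{k+2}). \tag{8}$$

**Step 3: two choices of $f$.** By (3), terms that are $\equiv0$ contribute $O(h^{k+2})$ to (8) and can be dropped. Also, for $F\in C_c^\infty(U)$,

$$\int_M t^k|\psi|^2F=k!\,(h/2)^{k+1}\int_{\partial M}F+O(h^{k+2}). \tag{9}$$

Let $\chi\in C_c^\infty(U)$ be real. First take $f=\chi\zeta$. By (5), $\operatorname{div}v_j\equiv0$ and $\varepsilon(v_j)\equiv\chi\psi\,\zeta\otimes\zeta$. Comparing (8) with (9) gives

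$$\int_{\partial M}8\tilde\mu\,\chi^2=0.$$

Since $\chi$ is arbitrary, $\tilde\mu=0$ on $U\cap\partial M$.

Now take $f=\chi N$. We have $\tilde\mu\,\varepsilon(v_1)\equiv0$ by what was just proved, and $\operatorname{div}v_j\equiv-(1-\kappa_j)\chi\psi$. Hence

$$\int_{\partial M}(1-\kappa_1)(1-\kappa_2)\,\tilde\lambda\,\chi^2=0.$$

Since $\kappa_j<1$, also $\tilde\lambda=0$ on $U\cap\partial M$. This completes the induction and proves Theorem 1. ∎

*Proof of Corollary 2.* By Theorem 1, both differences have zero Taylor series at a point of $\Gamma$. Being analytic there, they vanish near that point. They then vanish on the connected interior of $M$ by the identity theorem, and on $M$ by continuity. ∎

## 4. Removing unique solvability

Theorem 1 and Corollary 2 remain true if the Dirichlet problems have kernels. One then reads $\Lambda_1=\Lambda_2$ as equality of the sets of Cauchy data $(u|_{\partial M},\sigma_j(u)\nu)$ of $H^1$ solutions.

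In this generality $L:H^1_0\to H^{-1}$ is Fredholm, and (R) holds with $\|w\|_1$ added on the right [M, Chapter 4]. Lemma 3 is unaffected. Only the choice of $u_1$ and $u_2$ changes.

The range of $L_1:H^1\to H^{-1}$ has finite codimension, so it is closed. By the open mapping theorem there is $r\in H^1$ with $L_1r=L_1v_1$ and $\|r\|_1\lesssim\|L_1v_1\|_{-1}$. Then $u_1=v_1-r$ is a solution satisfying (6).

Pairs of solutions of the two systems with equal Cauchy data form a closed subspace of $H^1\times H^1$. By hypothesis it projects onto the solution space of $L_1$. The open mapping theorem therefore gives a solution $u_2$ with the Cauchy data of $u_1$ and with $\|u_2\|_1\lesssim\|u_1\|_1$. Thus $\|w\|_1\lesssim h^{1/2}$, and Steps 1–3 apply as before.

## 5. The full symbol

Nothing above depends on this section. Here we use the classical factorization method [LU], as [L, TL] do. The algebra is short because (4) already gives the principal symbol, and the remaining matrix equations are solved by a three-term geometric series.

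We use the pseudodifferential calculus on $\partial M$ and Gårding's inequality. We also use the general fact, presupposed in the statement in [TL], that the Dirichlet-to-Neumann map of a uniquely solvable, strongly elliptic problem is a classical pseudodifferential operator [G, Chapters 7, 8, 11].

In any boundary normal coordinates $(x,t)$, put $A=\operatorname{diag}(\mu I_{n-1},\lambda+2\mu)$. Define tangential differential operators $B,C,D$ by

$$L=A(\partial_t^2+B\partial_t+C),\qquad \sigma(u)\nu=-(A\partial_t+D)u\quad\text{at }t=0.$$

Let $b_j,c_j,d_j$ be the parts of their symbols of degree $j$ in $\xi$; these vanish for $j<0$. Greek indices run from $1$ to $n-1$. Regard $\xi$ as a row, and put $\xi^\sharp=(g^{\alpha\beta}\xi_\beta)$, a column, and $\rho=|\xi|_g$. We have

$$\operatorname{div}u=\partial_ju^j+\Gamma^\alpha_{\alpha j}u^j,\qquad 2\varepsilon_{\alpha n}=\partial_\alpha u^n+g_{\alpha\beta}\partial_tu^\beta,\qquad \varepsilon_{nn}=\partial_tu^n.$$

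These formulas and the principal part of $L$ give

$$Ab_1=i(\lambda+\mu)\begin{pmatrix}0&\xi^\sharp\\ \xi&0\end{pmatrix},\qquad d_1=i\begin{pmatrix}0&\mu\xi^\sharp\\ \lambda\xi&0\end{pmatrix},\qquad d_0=\lambda\begin{pmatrix}0&0\\ (\Gamma^\alpha_{\alpha\beta})&\Gamma^\alpha_{\alpha n}\end{pmatrix}.$$

Put

$$F_1=\begin{pmatrix}\xi^\sharp\xi/\rho&i\xi^\sharp\\ i\xi&-\rho\end{pmatrix},\qquad F_2=A^{-1}\overline{F_1}A,\qquad q_1=\rho I+\kappa F_1.$$

For $j=1,0,-1,\dots$ define recursively

$$E_j=\partial_tq_j-c_j+b_{j-1}q_1-\sum_{\substack{j\le l,m\le1\\ |J|=l+m-j}}\frac{(-i)^{|J|}}{J!}\,\partial_\xi^J(q_l-b_l)\,\partial_x^Jq_m,$$

$$q_{j-1}=\frac{E_j}{2\rho}-\frac{\kappa}{4\rho^2}(F_2E_j+E_jF_1)+\frac{\kappa^2}{4\rho^3}F_2E_jF_1. \tag{10}$$

**Theorem 5** ([TL, Theorem 1.1], with one sign corrected). *The full symbol of $\Lambda$ is $\sum_{j\le1}p_j$, where $p_j=(Aq_j-d_j)|_{t=0}$. In particular,*

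$$p_1=\begin{pmatrix}\mu\rho I_{n-1}+\dfrac{\mu(\lambda+\mu)}{(\lambda+3\mu)\rho}\,\xi^\sharp\xi&-\dfrac{2i\mu^2}{\lambda+3\mu}\,\xi^\sharp\\[3mm] \dfrac{2i\mu^2}{\lambda+3\mu}\,\xi&\dfrac{2\mu(\lambda+2\mu)}{\lambda+3\mu}\,\rho\end{pmatrix}.$$

*Proof.* We first show that $\sum q_j$ is the unique classical symbol with principal part $q_1$ that solves

$$(Q-B)Q-\partial_tQ+C=0\quad\text{modulo smoothing operators}. \tag{11}$$

With $\zeta=(i\xi^\sharp,-\rho)$ we have $F_1f=-(\zeta\cdot f)\zeta/\rho$ and $\zeta\cdot\zeta=0$. Hence $F_1^2=F_2^2=0$. Freeze the coefficients and, by homogeneity, take $\rho=1$. Then

$$e^{ix\cdot\xi}e^{-tq_1}f=e^{ix\cdot\xi-t}\big(f+\kappa t(\zeta\cdot f)\zeta\big)$$

is the field (4) with $h=1$. It solves the frozen principal system, because the computation in Lemma 4 is exact when the metric, the coefficients and $f$ are constant. Thus $q_1^2-b_1q_1+c_2=0$, which is the part of (11) of degree two.

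Subtracting the displayed matrices gives $q_1-b_1=\rho I+\kappa F_2$. The part of (11) of degree $j\le1$ is $(q_1-b_1)q_{j-1}+q_{j-1}q_1=E_j$, that is,

$$(2\rho+\kappa\mathcal N)q_{j-1}=E_j,\qquad \mathcal NX:=F_2X+XF_1.$$

Since $\mathcal N^2X=2F_2XF_1$ and $\mathcal N^3=0$, the geometric series gives the unique solution (10).

The symbol $q_1$ and equation (11) are invariant under changes of boundary coordinates. By uniqueness, the local solutions patch to a smooth family $Q(t)$, $0\le t\le T$, of operators on $\partial M$. Equation (11) says that $L=A(\partial_t+B-Q)(\partial_t+Q)$ up to a family of smoothing operators.

Let $u$ be the solution with smooth boundary value $f$, and put $z=A(\partial_t+Q)u$. Then

$$z(0)=(AQ-D-\Lambda)f,\qquad \partial_tz=Pz+Su,$$

where $S(t)$ is smoothing and $P(t)$ has principal symbol $A(q_1-b_1)A^{-1}=\rho I+\kappa\overline{F_1}$. The Hermitian part of this symbol is

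$$\rho I+\kappa\operatorname{diag}(\xi^\sharp\xi/\rho,\,-\rho)\ \ge\ (1-|\kappa|)\rho I.$$

For small $T$, positivity persists if we use the metric at $t=0$ throughout. Write $|\cdot|_r$ for the norm of $H^r(\partial M)$. For each $r\ge0$, Gårding's inequality gives

$$-\frac{d}{dt}|z|_r^2\lesssim|z|_0^2+|u|_0^2.$$

Integrating over $[0,T]$, and using Lemma 3 near $t=T$, we obtain

$$|z(0)|_r\lesssim|z(T)|_r+\|u\|_1\lesssim\|u\|_1\lesssim|f|_{1/2}.$$

So the classical operator $AQ-D-\Lambda$ maps $H^{1/2}$ boundedly into every $H^r$. Hence all terms of its symbol vanish. ∎

**The sign in (10).** The arXiv version of [TL] has a minus sign before the last term of (10). That term does not vanish in general. For a Euclidean metric, a flat boundary and coefficients depending only on $t$, we have $Ab_0=\partial_tA$ and $Ac_1=\partial_td_1$. Hence $AE_1\zeta=2\rho(\partial_t\mu)\zeta$, and $F_2E_1F_1\ne0$ wherever $\partial_t\mu\ne0$. The sign does not affect the uniqueness proof in [TL], which uses the equation for $q_{j-1}$ and not its solved form.
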